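\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ty}{\mathbf{t}}
\newcommand{\sa}{\mathfrak{s}}
\newcommand{\Eb}{\overline{E}}
\newcommand{\Ei}{E^{\mathrm{inv}}}
\newcommand{\Ct}{\widetilde{C}}
\newcommand{\Xt}{\widetilde{X}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\Sing}{\mathrm{Sing}\,}

\begin{document}

\title{The Saito strata of the topological class of a germ of curve in $(\mathbb{C}^2,0)$.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
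We stratify the topological class of an arbitrary germ of plane curve according to the behaviour, along the resolution, of the general vector field tangent to the curve. We determine the non-empty strata, prove that they are irreducible, and give closed formulas for their codimension and their generic Tjurina number. This yields the exact codimension of the set of curves with Saito number at most $k$. Genzmer's bound for the generic curve is the case of codimension zero. We deduce the conjecture of Genzmer and Hernandes that the Saito numbers of a class form an interval, and we show that the largest one need not be the generic one.
\end{abstract}

\maketitle

\section*{Introduction.}

The vector fields tangent to a germ of reduced singular curve $C\subset(\CC^2,0)$ form a free module $\Der(\log C)$ of rank two \cite{Saito}. Their smallest multiplicity is the \emph{Saito number} $\sa(C)$. It is at most $\nu/2$, where $\nu$ is the multiplicity of $C$. It varies within a topological class, and it is closely tied to the problem of counting moduli studied by Zariski \cite{Zariski}.

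In 1979, Granger \cite{Granger} counted the moduli of $x^n+y^n=0$. Genzmer treated all irreducible curves in \cite{G1}. In \cite{G2}, he proved that a curve which is \emph{generic} in its class satisfies
\[
\sa(C)\geq\begin{cases}\lfloor\nu/2\rfloor&\text{if $C$ is not of radial type,}\\ \lceil\nu/2\rceil-1&\text{otherwise.}\end{cases}
\]
Here $C$ is \emph{of radial type} if all tangent fields of multiplicity $\sa(C)$ are dicritical for the first blow-up. In \cite{G3,G4}, he described the general field tangent to a generic curve along the whole resolution, and obtained an algorithm for the number of moduli. At the other extreme, the smallest Saito number in a class was found by Cano, Fortuny Ayuso and Rib\'on \cite{CFR} for branches, and by Genzmer and Hernandes \cite{GH2} in general. The latter authors conjectured in 2024 that every integer between the smallest and the largest Saito number of a class occurs. They proved it for the classes of the curves $y^a=x^b$.

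This article removes the genericity assumption. Let $\PP$ be the set of centres of the minimal embedded resolution of $C$. For $p\in\PP$, let $\nu_p$ be the multiplicity of the strict transform of $C$ at $p$, and $\Eb_p$ the total transform of the exceptional curve of $p$. The \emph{type} $\ty=(\epsilon_p,m_p)_{p\in\PP}$ of a vector field records the multiplicity $m_p$ of its strict transform at $p$, and whether it is dicritical there ($\epsilon_p=1$) or not ($\epsilon_p=0$). The \emph{Saito type} of $C$ is the type of a general element of $\Der(\log C)$; at the origin, $m_0=\sa(C)$. Let $\delta_p\in\{0,1,2\}$ be the number of non-dicritical exceptional curves through $p$, and put
\[
d_p=\nu_p+\delta_p-\epsilon_p-2m_p,\qquad \Delta_\ty=\sum_p d_p\Eb_p,\qquad c(\ty)=\sum_p\frac{d_p(d_p-1)}{2}.
\]
A type is \emph{admissible} if it satisfies the elementary inequalities of Definition \ref{def:adm}. Codimensions are taken in the smooth irreducible variety $\EE$ of Section \ref{sec:E}, which parametrizes polynomial equations of the curves in the class.

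\begin{thmA}
Let $S$ be any germ of reduced singular plane curve. A type $\ty$ is the Saito type of a curve in the topological class of $S$ if and only if it is admissible and $\Delta_\ty\geq0$. The curves of Saito type $\ty$ then form an irreducible constructible set $\Sigma_\ty$, and
\[
\operatorname{codim}\Sigma_\ty=c(\ty).
\]
On $\Sigma_\ty$, the Tjurina number is at least the integer $\tau(\ty)$ of formula \eqref{eq:tau}, with equality on a smooth dense open subset.
\end{thmA}

\begin{thmB}
In the topological class of any such germ, of multiplicity $\nu$, the following holds.
\begin{enumerate}
\item For every $k$, with the convention $\min\emptyset=\operatorname{codim}\emptyset=\infty$,
\[
\operatorname{codim}\{\sa\leq k\}=\min\{c(\ty)\mid \ty\text{ admissible},\ m_0\leq k\}.
\]
\item For $1\leq k<\nu/2$, this codimension is at least $\binom{\nu-2k-1}{2}$. For $1\leq k\leq\nu/2$, the curves with $\sa\leq k$ that are not of radial type have codimension at least $\binom{\nu-2k}{2}$. For all such $\nu$ and $k$, each bound is attained in some class.
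\item The Saito number takes every integer value between its minimum and its maximum. The maximum is $\nu/2-1$ if $\nu$ is even and \emph{all} curves of the class are of radial type. Otherwise it is $\lfloor\nu/2\rfloor$.
\end{enumerate}
\end{thmB}

The bound of \cite{G2} is the case of codimension zero in (2), and (3) proves the conjecture of \cite{GH2}. The dense stratum is the one where all $d_p$ are $0$ or $1$, which corresponds to the description in \cite{G4}. Our proofs do not use these earlier results.

It is stated in \cite[Section 2]{GH2} that the maximal Saito number is attained by the generic curve; see also \cite[(1.1)]{G4}. This is not always so. The curve $(x^4-y^4)(y^4-x^8)=0$ has Saito number $4$, while the generic curve of its class has Saito number $3$. The lower bound of \cite{G2} is not affected.

Section 1 attaches a vector bundle of rank two to each type and proves a vanishing lemma. Section 2 shows that pairs formed by a curve and a tangent field of given type deform without obstruction. The idea of studying this obstruction through a Lie derivative comes from \cite{G2}, which adapts \cite{GM1} and shows that it is non-zero on one well-chosen cocycle. We show that it is surjective, on the whole resolution. Section 3 proves that the space of pairs is non-empty and connected, using the gluing method of Lins Neto \cite{LN}. The admissibility conditions and the non-emptiness are essentially in \cite{GH2}. Section 4 proves the two theorems, and Section 5 gives examples.

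\section{The type of a vector field tangent to a curve.}

\subsection{Notation.}
Let $C=\{f=0\}$ be topologically equivalent to $S$. We shall use the criterion of Saito \cite{Saito}: two tangent fields form a basis of $\Der(\log C)$ if and only if their wedge product is a unit times $f\,\partial_x\wedge\partial_y$.

Let $\pi:(M,E)\to(\CC^2,0)$ be the minimal embedded resolution of $C$, a node being blown up once. Let $E_p\subset M$ be the component of $E$ created by $p\in\PP$. We write $q\to p$ if the centre $q$ lies on the strict transform of the exceptional curve of $p$. The divisors $\Eb_p$ are pairwise orthogonal, with square $-1$. If $K$ is the canonical divisor and $\Ct$ the strict transform of $C$, then
\[
E_p=\Eb_p-\sum_{q\to p}\Eb_q,\qquad K=\sum_p\Eb_p,\qquad \pi^*C=\Ct+\sum_p\nu_p\Eb_p .
\]
Put $b_p=\Ct\cdot E_p$ and $D=E+\Ct$. All curves are \emph{marked}: their centres are identified with those of $S$, compatibly with $\to$ and with the $\nu_p$.

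The surface $M$ is a germ along $E$, and cohomology is taken on this germ. A \emph{curvette} is a germ of smooth curve transverse to $E$ at a smooth point of $E$. We use three standard facts.
\begin{itemize}
\item[(F1)] $H^1(\OO_M)=0$, and coherent sheaves have no $H^2$. A line bundle is determined by its degrees on the $E_p$, so it is given by a combination of general curvettes. In particular, it is trivial near any union of components on which it has degree zero.
\item[(F2)] If $\mathcal G\subset\mathcal G'$ are coherent and $\mathcal G'/\mathcal G$ is supported on a curve with no component in $E$, then $H^1(\mathcal G)\to H^1(\mathcal G')$ is onto.
\item[(F3)] $H^1(\Omega^1_M)$ is spanned by Chern classes of line bundles. Indeed, each blow-up adds at most one dimension, and the classes of the $E_p$ are independent because the intersection form is negative definite.
\end{itemize}

\subsection{The bundle of a type.}
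A \emph{type} is any family $\ty=(\epsilon_p,m_p)_{p\in\PP}$ in $\{0,1\}\times\mathbb Z$. We call $E_p$ \emph{dicritical} if $\epsilon_p=1$ and \emph{invariant} otherwise. Put $l_p=m_p+\epsilon_p$ and
\[
\Ei=\sum_{\epsilon_p=0}E_p=\sum_p(1-\epsilon_p-\delta_p)\Eb_p,\qquad L=\sum_p(l_p-1)\Eb_p=\sum_p o_pE_p .
\]
Let $v_p$ be the number of invariant components, other than $E_p$, that meet $E_p$. Finally, put $D_\ty=\Ei+\Ct$ and
\[
V=V_\ty=T_M(-\log D_\ty)\otimes\OO(-L).
\]
A local section of $V$ is a meromorphic field $g\Xt$, where $g$ is an equation of $L$ and $\Xt$ is holomorphic and tangent to $D_\ty$. By Hartogs' theorem, $H^0(V)\subset\Der(\log C)$.

The \emph{leading part} of such a section along $E_p$ is the restriction $\Xt|_{E_p}$ if $E_p$ is invariant. It is the component of $\Xt|_{E_p}$ normal to $E_p$ if $E_p$ is dicritical. In both cases it is the image of the section in a line bundle quotient of $V|_{E_p}$. This line bundle has degree $2-v_p-b_p-L\cdot E_p$ in the first case and $E_p^2-L\cdot E_p$ in the second, that is,
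\begin{equation}\label{eq:np}
n_p=l_p-\sum_{q\to p}l_q-\begin{cases}E_p^2+v_p+b_p&\text{if }\epsilon_p=0,\\ 2&\text{if }\epsilon_p=1.\end{cases}
\end{equation}
A field \emph{has type $\ty$} if it lies in $H^0(V_\ty)$ and none of its leading parts is identically zero. Every non-zero element of $\Der(\log C)$ has a unique type. It is the one described in the introduction, strict transforms being obtained by removing exceptional factors only.

Contraction with a $2$-form gives
\begin{equation}\label{eq:forms}
V\simeq\Omega^1_M(\log D_\ty)\otimes\NN,\qquad \NN=\OO(-K-L-D_\ty).
\end{equation}
Along an invariant $E_p$, the leading part becomes the residue, and $\NN\cdot E_p=n_p$. Moreover, $f\,\partial_x\wedge\partial_y$ is a meromorphic section of $\det V$ with divisor
\begin{equation}\label{eq:det}
\pi^*C-K-D_\ty-2L=\Delta_\ty .
\end{equation}

\begin{defn}\label{def:adm}
A type is \emph{admissible} if
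\begin{itemize}
\item[(a)] $n_p\geq0$ for every $p$, and
\item[(b)] each connected component of $\Ei$ contains some $E_p$ with $n_p+b_p>0$.
\end{itemize}
\end{defn}

Once the $\epsilon_p$ are fixed, the triangular system \eqref{eq:np} expresses $m_0$ as an affine function of the $n_p$ with positive coefficients; this is Hertling's formula \cite{Hertling}. So only finitely many admissible types satisfy $m_0\leq k$.

\begin{lem}\label{lem:adm}
Let $Q$ be a component of $E$ or a connected component of $\Ei$. Suppose that $V$ has a section near $Q$ with non-zero leading parts along the components of $Q$. Then \textup{(a)} holds on $Q$, and in the second case so does \textup{(b)}. In particular, the type of a tangent field is admissible.
\end{lem}

\begin{proof}
Condition (a) is clear. If (b) fails on $Q$, then $\NN$ is trivial near $Q$ and $\Ct$ does not meet $Q$. By \eqref{eq:forms}, the section is a logarithmic form with poles on $Q$ and non-zero constant residues $r_p$. The residue sequence gives $\sum r_pc_1(E_p)=0$ near $Q$. Hence $\sum r_pE_p\cdot E_q=0$ for all $E_q\subset Q$, which contradicts negative definiteness.
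\end{proof}

\subsection{The Saito type.}
A type is determined by the integers $w_p=2o_p-\epsilon_p$, and $w_p(X)$ makes sense for any meromorphic field $X$ along $E_p$. Each condition $w_p(X)\geq w$ defines a module, and
\[
H^0(V_\ty)=\{X\in\Der(\log C)\mid w_p(X)\geq w_p(\ty)\text{ for all }p\}.
\]
So a general constant combination of a Saito basis minimizes all the $w_p$ at once. Its type is the \emph{Saito type} of $C$. Since $w_0=2m_0+\epsilon_0-2$, the Saito type has $m_0=\sa(C)$, and it has $\epsilon_0=1$ exactly when $C$ is of radial type.

\begin{lem}\label{lem:saito}
\begin{enumerate}
\item If $\ty$ is the Saito type of $C$, then $\Delta_\ty\geq0$.
\item Let $X$ have type $\ty$ and, as a section of $V$, no zero on $E$. Then $h^1(V)=h^1(\OO(\Delta_\ty))$. If moreover $\Delta_\ty\geq0$, then $X$ belongs to a Saito basis and $\ty$ is the Saito type of $C$.
\end{enumerate}
\end{lem}

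\begin{proof}
(1) A Saito basis lies in $H^0(V)$. So $f\,\partial_x\wedge\partial_y$ is a holomorphic section of $\det V$, and \eqref{eq:det} applies.

(2) There is an exact sequence $0\to\OO\xrightarrow{X}V\xrightarrow{X\wedge}\OO(\Delta_\ty)\to0$. By (F1), it gives the equality of the $h^1$, and $H^0(V)\to H^0(\OO(\Delta_\ty))$ is onto. If $\Delta_\ty\geq0$, some $X'\in H^0(V)$ satisfies $X\wedge X'=f\,\partial_x\wedge\partial_y$. Then $\{X,X'\}$ is a Saito basis, so $\Der(\log C)=H^0(V)$ and $X$ minimizes all the $w_p$.
\end{proof}

\subsection{Two cohomological lemmas.}
We set $\binom d2=d(d-1)/2$ for every $d\in\mathbb Z$.

\begin{lem}\label{lem:RR}
For any divisor $\Delta=\sum d_p\Eb_p$,
\[
h^1(\OO(\Delta))+\dim\CC\{x,y\}/H^0(\OO(\Delta))=\sum_p\binom{d_p}2 .
\]
In particular $h^1(\OO(\Delta_\ty))\leq c(\ty)$, with equality if and only if $\Delta_\ty\geq0$.
\end{lem}

\begin{proof}
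The right side equals $-\frac12\Delta\cdot(\Delta-K)$. Both sides vanish for $\Delta=0$. When $\Delta$ is replaced by $\Delta-E_p$, both change by $\chi(\OO_{E_p}(\Delta))=\Delta\cdot E_p+1$.
\end{proof}

\begin{lem}\label{lem:van}
Let $\mathcal L$ be a line bundle with $\mathcal L\cdot E_p\geq\epsilon_p$ for all $p$. Then
\[
H^1(\Omega^1_M(\log D_\ty)\otimes\mathcal L)=0.
\]
\end{lem}

\begin{proof}
Write $\mathcal L=\OO(\Lambda)$, where $\Lambda$ is a union of general curvettes. Choose in $\Lambda$ one curvette $\Gamma_p$ on each dicritical $E_p$, and let $\Gamma$ be their union. By (F2), it suffices to prove that $H^1(\Omega^1_M(\log(\Ei+\Gamma)))=0$.

By the residue sequence, this space is a quotient of $H^1(\Omega^1_M)$ in which the Chern classes of the invariant $E_p$ and of the $\Gamma_p$ vanish. These divisors span $\mathrm{Pic}(M)\otimes\mathbb Q$, because the intersection form is non-degenerate on $\Ei$. We conclude by (F3).
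\end{proof}

\section{Deformations of a curve with a tangent vector field.}

\subsection{The space of curves.}\label{sec:E}
Let $\mathcal B$ be the variety of sequences of blow-ups of $(\CC^2,0)$ indexed by $\PP$, with the given relation $\to$. Each free centre other than the origin moves in a Zariski open subset of a projective line. Hence $\mathcal B$ is smooth and irreducible, and its dimension is the number $\varphi$ of these centres.

For $\beta\in\mathcal B$, let $I_\beta=H^0(M_\beta,\OO(-\sum\nu_p\Eb_p))$. This line bundle has degrees $b_p\geq0$, so it has no $H^1$ by (F1) and (F2). By Lemma \ref{lem:RR}, the ideal $I_\beta$ has colength $\sum\binom{\nu_p+1}2$.

Fix a large integer $N$. The pairs $a=(\beta,f)$, where $f\in I_\beta$ is a polynomial of degree at most $N$, form a vector bundle over $\mathcal B$. Let $\EE$ be the open subset where $\pi^*\{f=0\}-\sum\nu_p\Eb_p$ is transverse to $E$ and avoids $\Sing E$. It is smooth and irreducible. It maps, with finite fibres, onto the set of polynomials of degree at most $N$ that define a curve in the class of $S$.

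The connected group of $N$-jets of units and of automorphisms acts on $\EE$. By finite determinacy \cite{GLS}, its orbits correspond bijectively to the analytic classes of marked curves.

Put $\Theta=T_M(-\log D)$. The next lemma is a form of a result of Wahl \cite{Wahl}.

\begin{lem}\label{lem:KS}
The Kodaira--Spencer map $\kappa:T_a\EE\to H^1(\Theta)$ is onto.
\end{lem}

\begin{proof}
We use the sequence $0\to\Theta\to T_M(-\log E)\to\OO_{\Ct}(\Ct)\to0$.

First, $T_\beta\mathcal B\to H^1(T_M(-\log E))$ is onto, by induction on the blow-ups. Let $\sigma$ blow up a point $z$. The new logarithmic tangent sheaf has no $R^1\sigma_*$: near the new component it becomes trivial after adding at most two curvettes to the divisor, and (F2) applies. Its direct image consists of the old logarithmic fields that vanish at $z$. So $H^1$ is zero after the first blow-up and is unchanged when $z$ is a corner. When $z$ is free, the kernel of the map from the new $H^1$ onto the old one is the image of $T_zE$, which comes from moving $z$ along $E$.

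Next, $I_\beta\to H^0(\OO_{\Ct}(\Ct))$ is onto by (F1). The functions $Y\cdot f$, with $Y\in H^0(T_M(-\log E))$, give zero in $H^1(\Theta)$. They include all functions of order greater than $N$, for $N$ large independently of $a$. Indeed, $(f_x,f_y)$ has fixed colength, and fields of high order lift to $T_M(-\log E)$. So the variations of $f$ alone reach the whole image of $H^0(\OO_{\Ct}(\Ct))$ in $H^1(\Theta)$.
\end{proof}

\subsection{The space of pairs.}
Fix an admissible type $\ty$. Choose an exceptional divisor $A\geq E$ such that $\NN(-A)$ has positive degree on every $E_p$. By Lemma \ref{lem:van}, $H^1(V(-A))=0$ for every $a\in\EE$. Therefore $H^0(V)\to H^0(V|_A)$ is onto and $H^1(V)=H^1(V|_A)$.

The curves $A$ form a flat projective family over $\EE$. Let $P$ be the space of pairs $(a,s)$ with $s\in H^0(V|_A)$. Locally on $\EE$, there is a matrix $\phi(a)$ of regular functions whose kernel and cokernel compute $H^0(V|_A)$ and $H^1(V|_A)$ after any base change \cite[\S5]{Mumford}. There,
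\[
P=\{(a,s)\mid\phi(a)s=0\}.
\]
Let $P_\ty\subset P$ be the open subset where no leading part is identically zero. We write its points as $(a,X)$, where $X$ is a field of type $\ty$ restricting to $s$.

For $\xi\in T_a\EE$, the class of $d\phi(\xi)s$ in $\operatorname{coker}\phi(a)=H^1(V)$ is the obstruction to extending $s$ to first order along $\xi$. Up to sign, it is $[\kappa(\xi),X]$, the image of $\kappa(\xi)$ under the map of sheaves $\Theta\to V$, $Y\mapsto[Y,X]$.

\begin{prop}\label{prop:def}
Let $(a,X)\in P_\ty$.
\begin{enumerate}
\item The map $T_a\EE\to H^1(V)$, $\xi\mapsto[\kappa(\xi),X]$, is onto. In particular, $P_\ty$ is smooth.
\item Let $z\in E$ be such that $n_p\geq1$ for every invariant $E_p$ through $z$, and let $e$ be a vector of the fibre $V|_z$. Then $P_\ty$ has a tangent vector at $(a,X)$ which, in some trivialization of $(M,D)$ near $z$, is given by $X+\eta X'$, $\eta^2=0$, with $X'(z)-e\in\CC X(z)$.
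\end{enumerate}
\end{prop}

\begin{proof}
On each dicritical $E_p$, choose a general point $z_p$. There are coordinates centred at $z_p$ in which
\[
E_p=\{x=0\},\qquad X=g\,x^{o_p}\partial_x,\qquad g(0)\neq0 .
\]
Let $\Gamma$ be the union of the curvettes $\{y=0\}$. Call \emph{polar datum} of a bundle a family of germs, at the points $z_p$, of meromorphic sections with poles on $\Gamma$. It is a cocycle for the covering of $M$ by $M\setminus\Gamma$ and neighbourhoods of the $z_p$, so it has a class in $H^1$.

Let $X'=x^{o_p}(\alpha_1\partial_x+\alpha_2\partial_y)$ be a polar datum of $V$. Put
\[
Y=-\Big(\int_0^x\frac{\alpha_2}{g}\,dx\Big)\partial_y .
\]
This is a polar datum of $\Theta$, and $[Y,X]$ has the same $\partial_y$-component as $X'$. Thus
\begin{equation}\label{eq:key}
X'=[Y,X]+uX
\end{equation}
for a polar datum $u$ of $\OO$.

(1) By \eqref{eq:forms} and Lemma \ref{lem:van}, $H^1(V(j\Gamma))=0$ for $j$ large. So every class in $H^1(V)$ is the class of a polar datum $X'$. In \eqref{eq:key}, the class of $uX$ is zero because $H^1(\OO)=0$, and the class of $Y$ is some $\kappa(\xi)$ by Lemma \ref{lem:KS}. This proves surjectivity. Consequently $(a,s)\mapsto\phi(a)s$ is a submersion at our point.

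(2) Let $\Lambda$ be a smooth curve through $z$, transverse to the components of $E$ at $z$. The hypothesis on $z$ and Lemma \ref{lem:van} give $H^1(V(j\Gamma-\Lambda))=0$ for $j$ large. So some $X'\in H^0(V(j\Gamma))$ has value $e$ at $z$.

Write \eqref{eq:key} at the points $z_p$. As $H^1(\OO)=0$, there is a global meromorphic function with the same polar parts as $u$. Subtract from $X'$ the product of this function by $X$. This changes $X'(z)$ by a multiple of $X(z)$, and makes $X'-[Y,X]$ holomorphic at each $z_p$.

Now reglue the neighbourhoods of the $z_p$ to $M\setminus\Gamma$ by $\mathrm{id}+\eta Y$. The fields $X+\eta X'$ on $M\setminus\Gamma$ and $X+\eta(X'-[Y,X])$ near the $z_p$ match on this first-order deformation of $(M,D)$. By Lemma \ref{lem:KS}, the deformation comes from a tangent vector to $\EE$. We have thus obtained the required tangent vector to $P_\ty$.
\end{proof}

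\begin{prop}\label{prop:gen}
Each of the following conditions defines a dense open subset of $P_\ty$.
\begin{enumerate}
\item As a section of $V$, the field $X$ has no zero on $E$.
\item The leading parts of $X$ along the dicritical components do not vanish at points of $\Sing D$.
\end{enumerate}
\end{prop}

\begin{proof}
Both conditions are Zariski open. Suppose that (1) fails on a whole component of $P_\ty$. Near a general point $(a,X)$ of this component, we can follow holomorphically a zero $z$ of the section on a fixed $E_p$. Differentiating, we find that every first-order deformation $X+\eta X'$ in $P_\ty$ satisfies $X'(z)\in dX_z(T_zE_p)$. This is a proper subspace of the plane $V|_z$. On the other hand, all leading parts vanish at $z$, so $n_q\geq1$ for each $E_q$ through $z$. This contradicts Proposition \ref{prop:def}(2).

Suppose that, on a whole component of $P_\ty$, the leading part along a dicritical $E_p=\{x=0\}$ vanishes at a given point $z$ of $\Sing D$. If an invariant $E_q=\{y=0\}$ passes through $z$, then $\Xt=\alpha_1\partial_x+\alpha_2y\partial_y$ with $\alpha_1(z)=0$. The leading part along $E_q$ then vanishes at $z$ too, so $n_q\geq1$. Hence Proposition \ref{prop:def}(2) applies at $z$. The leading part along $E_p$ is a non-zero linear form on $V|_z$ that kills $X(z)$. Choosing $e$ outside its kernel gives a contradiction.
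\end{proof}

\section{Existence and irreducibility.}

\begin{prop}\label{prop:irr}
If $\ty$ is admissible, then $P_\ty$ is non-empty and irreducible.
\end{prop}

The proof occupies this section. Since $P_\ty$ is smooth, it is enough to show that it is non-empty and connected. We cut vector fields into pieces, which vary in a vector space, and glue the pieces back.

\subsection{Patchworks.}
A \emph{patchwork} over $a\in\EE$ consists of the following data.
\begin{itemize}
\item For each connected component $Q$ of $\Ei\cup\Sing D$, a germ $X_Q$ along $Q$ of a section of $V$.
\item For each dicritical $E_p$, a germ $X_p$ along $E_p\setminus\Sing D$ of a section of $V$, whose leading part extends holomorphically to $E_p$.
\item For each dicritical $E_p$ and each $z\in E_p\cap\Sing D$, a germ of function $x_{p,z}$ at $z$ vanishing on $E_p$.
\end{itemize}
A patchwork is \emph{good} if two conditions hold. First, the leading parts of the $X_Q$ along invariant components are not identically zero. Second, for each pair $(p,z)$ as above, with $z\in Q$, neither $dx_{p,z}$ nor the leading parts of $X_Q$ and $X_p$ along $E_p$ vanish at $z$.

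The patchworks over $a$ form a vector space. The good ones are the complement of finitely many linear subspaces.

\begin{lem}\label{lem:patch}
Near any point of $\EE$ there is a holomorphic family of good patchworks.
\end{lem}

\begin{proof}
We describe the construction for one curve. Each step can be performed with parameters in a small polydisc of $\EE$.

Take for $x_{p,z}$ a local equation of $E_p$. If $Q$ is a point and $D=\{xy=0\}$ near it, take $\Xt_Q=\partial_x$ when $\{y=0\}$ is a branch of $\Ct$, and $\Xt_Q=\partial_x+\partial_y$ when both axes are dicritical.

For $X_p$, use $n_p\geq0$ to choose a leading part with no zero on $\Sing D$. Then lift it to a Stein neighbourhood \cite{Siu} of the affine curve $E_p\setminus\Sing D$.

It remains to find a section near $\Ei$. Let $\Lambda$ consist of $n_p$ general curvettes on each invariant $E_p$, so that $\NN\simeq\OO(\Lambda)$ near $\Ei$. Let $R=\sum r_pE_p$ be the rational divisor supported on $\Ei$ such that $R\cdot E_p=-(n_p+b_p)$ for all invariant $E_p$. By admissibility and negative definiteness, all the $r_p$ are positive. By (F1), a positive multiple of $R+\Ct+\Lambda$ is, near $\Ei$, the divisor of a function $u$.

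The form $du/u$ is a section of $\Omega^1_M(\log D_\ty)(\Lambda)\simeq V$ near $\Ei$. Its leading parts along $\Ei$ vanish only on $\Lambda$. At a corner between an invariant and a dicritical component, the two leading parts vanish simultaneously, as we saw in the proof of Proposition \ref{prop:gen}. So neither vanishes there.
\end{proof}

\subsection{Gluing.}
Take a good patchwork. For each pair $(p,z)$, draw a small circle around $z$ in $E_p$. Along it, $X_Q$ and $X_p$ define two foliations transverse to $E_p$, hence two retractions $\rho_Q$ and $\rho_p$ onto $E_p$. The maps $(x_{p,z},\rho_Q)$ and $(x_{p,z},\rho_p)$ are two charts along the circle.

The circles cut $E$ into compact pieces, each carrying one section of the patchwork. Reglue neighbourhoods of these pieces by identifying the two charts along each circle. The identification is the identity on $E_p$ and on its normal bundle. It matches the two foliations, and the result does not depend on the radii.

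We obtain a pair $(M',D')$ containing the same curve $E$, with the same self-intersections. Contracting $(-1)$-curves \cite{Grauert}, we see that it is the resolution of a marked curve in the class of $S$.

The local fields $\Xt_Q$ and $\Xt_p$ agree up to units. So they define a section of $T_{M'}(-\log D'_\ty)\otimes\mathcal L^{-1}$ for some line bundle $\mathcal L$. Its leading part along $E_p$ has exactly $n_p$ zeros. Therefore $\mathcal L$ has the same degrees as $L$, so $\mathcal L\simeq\OO(L)$, and the section is a field of type $\ty$. In particular, $P_\ty\neq\emptyset$.

\subsection{Connectedness.}
Over an orbit in $\EE$, the dimension of $H^0(V|_A)$ is constant. So $P$ is a vector bundle there, and the part of $P_\ty$ above the orbit is connected. Hence a marked curve carrying a field of type $\ty$ determines one connected component of $P_\ty$. By gluing, each good patchwork $\Pi$ determines a component $\Phi(\Pi)$.

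We claim that $\Phi$ is locally constant in a holomorphic family of good patchworks. Locally in the parameter $t$, the circles can be chosen uniformly, and gluing gives a holomorphic family of surfaces and fields. The contractions can be made in family \cite{FN}, which gives equations $f_t$. Choose coordinates so that the central equation is a polynomial of degree at most $N$. Its unfolding by all polynomials of degree at most $N$ is versal \cite{GLS}. So, after a holomorphic family of coordinate changes, all the $f_t$ are such polynomials, singular at the origin. We obtain a holomorphic map from the parameter space to $P_\ty$, which proves the claim.

Let $\Pi_0$ and $\Pi_1$ be good patchworks over the same point $a$. Then $(1-t)\Pi_0+t\Pi_1$ is good for all but finitely many $t\in\CC$, so $\Phi(\Pi_0)=\Phi(\Pi_1)$. Thus $\Phi$ depends only on $a$. By Lemma \ref{lem:patch} it is locally constant on $\EE$, hence constant.

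Finally, every component of $P_\ty$ contains a point $(a,X)$ as in Proposition \ref{prop:gen}(2). The restrictions of $X$, together with local equations $x_{p,z}$, form a good patchwork whose gluing maps are the identity. So every component is a value of $\Phi$. This proves Proposition \ref{prop:irr}.\qed

\section{The Saito strata.}

\subsection{Curves tangent to a field of given type.}
Let $W_\ty\subset\EE$ be the set of curves tangent to a field of type $\ty$. Let $W^\circ_\ty\subset W_\ty$ be the subset where this field can be chosen with no zero on $E$, as a section of $V$.

\begin{thm}\label{thm:W}
The set $W_\ty$ is non-empty if and only if $\ty$ is admissible. It is then irreducible and constructible, of codimension $h=h^1(\OO(\Delta_\ty))$. The subset $W_\ty^\circ$ is dense in $W_\ty$, and it is a smooth locally closed subvariety of $\EE$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:RR} the number $h$ is at most $c(\ty)$, and by Lemma \ref{lem:saito} it equals $h^1(V)$ at each point of $W^\circ_\ty$. It does not depend on the curve. Indeed, if $\Delta\cdot E_p<0$, replacing $\Delta$ by $\Delta-E_p$ changes $h^1(\OO(\Delta))$ by $\Delta\cdot E_p+1$. Finitely many such steps, which depend only on the intersection numbers, lead to a divisor with non-negative degrees. Such a divisor has no $H^1$, by (F1) and (F2).

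The set $W_\ty$ is the image of $P_\ty$. So Lemma \ref{lem:adm} and Propositions \ref{prop:gen} and \ref{prop:irr} give all the assertions except the local structure of $W^\circ_\ty$.

Let $a_0\in W_\ty^\circ$. After splitting off an invertible block near $a_0$, we may assume that $\phi(a_0)=0$. The matrix $\phi$ then has $h$ rows. At any nearby $a\in W^\circ_\ty$ its cokernel has dimension $h$, so $\phi(a)=0$.

Let $s_0$ represent a field of type $\ty$ over $a_0$ with no zero on $E$. By the above, the set $\{a\mid\phi(a)s_0=0\}$ contains $W^\circ_\ty$ near $a_0$. It is also contained in $W_\ty^\circ$ near $a_0$, since the conditions on $s_0$ are open. By Proposition \ref{prop:def}(1), it is smooth of codimension $h$.
\end{proof}

\subsection{The Tjurina number.}
For a type $\ty$, put
\begin{equation}\label{eq:tau}
\tau(\ty)=\sum_p\big(l_p^2-l_p-1+\nu_p^2-\nu_pl_p\big)+\sum_{\epsilon_p=0}\Big(n_p+\frac{v_p}2\Big).
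\end{equation}
For generic irreducible curves, formulas for the Tjurina number were given in \cite{AABM,GH1}. The next one holds for every curve. The first step of its proof is a case of G\'omez-Mont's index formula \cite{GM2}.

\begin{prop}\label{prop:tau}
Let $X$ be a member of a Saito basis of $C$, with an isolated zero and of type $\ty$. Let $Z$ be its zero scheme as a section of $V_\ty$. Then
\[
\tau(C)=\tau(\ty)+\operatorname{length}Z .
\]
\end{prop}

\begin{proof}
Let $I$ be the ideal generated by the coefficients of $X$. Its colength is the Milnor number $\mu(X)$, and it contains $f$ by the criterion of Saito. On $C$ we have $X=\theta H$, where $H=f_y\partial_x-f_x\partial_y$ and $\theta$ is meromorphic and non-zero on each branch. So $I\OO_C=\theta\,(f_x,f_y)\OO_C$, and
\[
\mu(X)=\tau(C)+\operatorname{ord}\theta,
\]
where $\operatorname{ord}$ is the total order on the normalization $\Ct$.

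On $\Ct$, the field $H$ has total order $(\sum\nu_p\Eb_p-K)\cdot\Ct=\sum\nu_p(\nu_p-1)$. The field $X$ has total order $L\cdot\Ct+i$, where $i$ is the total order of $\Xt|_{\Ct}$. Hence
\[
\operatorname{ord}\theta=i+\sum_p\nu_p(l_p-\nu_p).
\]
The blow-up formula for Milnor numbers \cite[Chapter 1]{Brunella} reads
\[
\mu(X)=\sum_p(l_p^2-l_p-1)+\sum_{z\in E}\mu_z(\Xt).
\]
According as $z$ lies on $0$, $1$ or $2$ branches of $D_\ty$, we can write
\[
\Xt=\alpha_1\partial_x+\alpha_2\partial_y,\qquad x\alpha_1\partial_x+\alpha_2\partial_y\qquad\text{or}\qquad x\alpha_1\partial_x+y\alpha_2\partial_y,
\]
with $Z=\{\alpha_1=\alpha_2=0\}$. Intersection multiplicities are additive. So $\mu_z(\Xt)$ is the length of $Z$ at $z$, plus the orders of $\Xt$ on the branches of $D_\ty$ at $z$, minus $1$ if $z$ is a node of $D_\ty$. Summing over $z$ gives
\[
\sum_z\mu_z(\Xt)=\operatorname{length}Z+i+\sum_{\epsilon_p=0}(n_p+v_p+b_p)-\sum_{\epsilon_p=0}\Big(\frac{v_p}2+b_p\Big).
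\]
The proposition follows from the four relations for $\mu(X)$, $\operatorname{ord}\theta$ and $\sum_z\mu_z(\Xt)$.
\end{proof}

\begin{proof}[Proof of Theorem A]
The two conditions are necessary by Lemmas \ref{lem:adm} and \ref{lem:saito}. Suppose that they hold. By Lemma \ref{lem:saito},
\[
W_\ty^\circ\subset\Sigma_\ty\subset W_\ty .
\]
So Theorem \ref{thm:W} and Lemma \ref{lem:RR} show that $\Sigma_\ty$ is non-empty and irreducible, of codimension $c(\ty)$.

There are finitely many Saito types, since they satisfy $m_0\leq\nu/2$. The set $\Sigma_\ty$ is obtained from $W_\ty$ by removing the sets $W_{\ty'}$, for the Saito types $\ty'$ with $w_p(\ty')<w_p(\ty)$ for some $p$. Hence it is constructible.

Let $C\in\Sigma_\ty$. The two fields of a Saito basis are independent outside $C$. As $f$ is reduced, they do not both vanish on a branch of $C$. So a general combination of them has an isolated zero, and Proposition \ref{prop:tau} applies to it. We get $\tau(C)\geq\tau(\ty)$, and equality implies $C\in W_\ty^\circ$.

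Conversely, let $C\in W^\circ_\ty$. By Lemma \ref{lem:saito}, some Saito basis contains a section of $V$ with no zero on $E$. A general combination of this basis has no zero on $E$ either, so $\tau(C)=\tau(\ty)$.
\end{proof}

The \emph{number of moduli} of a stratum is its dimension minus that of its general orbit. In the space of $N$-jets, the orbit of $f$ has codimension $\tau(C)+2$, and $\EE$ has codimension $\sum\binom{\nu_p+1}2-\varphi$. This gives the following.

\begin{cor}\label{cor:mod}
The number of moduli of a non-empty stratum $\Sigma_\ty$ is
\[
\tau(\ty)-c(\ty)+2+\varphi-\sum_p\binom{\nu_p+1}2 .
\]
\end{cor}

\subsection{The values of the Saito number.}

\begin{proof}[Proof of Theorem B]
(1) The set $\{\sa\leq k\}$ is the finite union of the non-empty strata $\Sigma_\ty$ with $m_0\leq k$. So its codimension $c_k$ is at least the stated minimum. Conversely, it contains $W_\ty$ for every admissible $\ty$ with $m_0\leq k$. By Theorem \ref{thm:W} and Lemma \ref{lem:RR}, this subset has codimension at most $c(\ty)$.

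(2) All the terms of $c(\ty)$ are non-negative. The term of the origin is $\binom{d_0}2$, with $d_0=\nu-2m_0-\epsilon_0$. This gives both bounds. They are attained in Sections \ref{sec:ord} and \ref{sec:cusp}.

(3) Suppose that $c_k<\infty$ and $k\leq\lceil\nu/2\rceil-2$. Let $\ty$ realize the minimum in (1). Then $d_0\geq\nu-2k-1\geq2$. Increase $m_0$ by one and leave the rest of $\ty$ unchanged. By \eqref{eq:np}, $n_0$ increases by one and the other $n_p$ are unchanged, so the new type is admissible. The number $d_0$ decreases by two and the other $d_p$ are unchanged. Therefore
\[
c_{k+1}\leq c_k-(2d_0-3)<c_k ,
\]
and some curve has Saito number $k+1$.

Thus every integer from the minimum up to $\lceil\nu/2\rceil-1$ occurs. The only larger possible value is $\nu/2$, for $\nu$ even. Hence the values form an interval.

The dense stratum has $c(\ty)=0$, hence $d_0\leq1$, so the maximum is at least $\lceil\nu/2\rceil-1$. It remains to decide, for $\nu$ even, when the value $\nu/2$ occurs. If $\sa(C)=\nu/2$, then $d_0\geq0$ forces $\epsilon_0=0$, so $C$ is not of radial type.

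Conversely, suppose that some $C$ is not of radial type and has $\sa(C)<\nu/2$. Let $M_1$ be the first blow-up, $F$ its exceptional curve and $C_1$ the strict transform of $C$. The sheaf
\[
\mathcal G=T_{M_1}(-\log(F+C_1))\otimes\OO\big(-(\nu/2-1)F\big)
\]
is locally free. By the criterion of Saito, its determinant is generated by $f\,\partial_x\wedge\partial_y$. Define a type $\ty$ as follows. Put $\epsilon_0=0$ and $m_0=\nu/2$. For a centre $p\neq0$ lying over $z\in F$, let $w_p$ be the minimum of $w_p(X)$ for $X\in\mathcal G_z$.

Local sections of $\mathcal G$ pull back to sections of $V_\ty$, so $\Delta_\ty\geq0$ by \eqref{eq:det}. Apply Lemma \ref{lem:adm} to a general element of each $\mathcal G_z$. This gives (a) for $p\neq0$, and (b) for the connected components of $\Ei$ that do not contain $E_0$.

Finally, multiply a general element of $\Der(\log C)$ by $\nu/2-\sa(C)$ general linear forms. The product is a section of $\mathcal G$. Its leading part along $E_0$ is not identically zero, and it vanishes in the directions of these forms. So $n_0\geq1$, and $\ty$ is admissible. By Theorem A, it is the Saito type of a curve in the class, whose Saito number is $\nu/2$.
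\end{proof}

\section{Examples.}

\subsection{The class of $x^n+y^n=0$.}\label{sec:ord}
Let $n\geq3$. The resolution is a single blow-up. A type with $\epsilon_0=0$ is admissible only if $m_0\geq n-1$, and then $d_0<0$. So the Saito types are given by $\epsilon_0=1$ and $m_0=k$, with $1\leq k<n/2$.

The curves with Saito number $k$ therefore form an irreducible set, with
\[
\operatorname{codim}=\binom{n-2k-1}2,\qquad \tau(\ty)=(n-1)^2-(k-1)(n-k-2).
\]
By Corollary \ref{cor:mod}, they depend on $k(n-k-2)$ moduli. For $k=1$, these are the $n-3$ cross-ratios of a union of lines. For the largest $k$, we recover the numbers $(n-2)^2/4$ for even $n$ and $(n-1)(n-3)/4$ for odd $n$, due to Granger \cite{Granger}.

\subsection{The class of $y^n=x^{n+1}$.}\label{sec:cusp}
For $1\leq k\leq n/2$, let $\ty$ be the type of the tangent field
\[
x^{k-1}\big(nx\partial_x+(n+1)y\partial_y\big).
\]
Only the last component is dicritical. We have $m_0=k$ and $m_p=1$ for $p\neq0$. Hence $d_0=n-2k$ and all other $d_p$ are $0$ or $1$. By Theorem A, $\Sigma_\ty$ is a set of curves with Saito number $k$, not of radial type, and its codimension is $\binom{n-2k}2$.

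\subsection{A special curve with a larger Saito number than the generic one.}
Let $S$ be defined by $f=(x^4-y^4)(y^4-x^8)$. There are two centres, $0$ and $1$, with $\nu_0=8$, $\nu_1=4$ and $b_0=b_1=4$. The following two types are admissible and satisfy $\Delta_\ty\geq0$.
\[
\begin{array}{c|c|c|c|c}
(\epsilon_0,\epsilon_1)&(m_0,m_1)&(n_0,n_1)&(d_0,d_1)&c(\ty)\\ \hline
(1,1)&(3,1)&(0,0)&(1,1)&0\\
(0,1)&(4,1)&(0,0)&(0,2)&1
\end{array}
\]
So the generic curve of the class has Saito number $3$, and the curves with Saito number $4$ have codimension one.

One can check by hand that $\sa(S)=4$. The fields
\[
X_1=(y^4-x^8)(x\partial_x+y\partial_y),\qquad X_2=(x^4-y^4)(x\partial_x+2y\partial_y)
\]
are tangent to $S$. The fields $(2X_1+X_2)/x$ and $(X_1+x^4X_2)/y$ are holomorphic, tangent to $S$, and of multiplicity $4$. Their wedge product is $(2x^4-1)f\,\partial_x\wedge\partial_y$, so they form a Saito basis.

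\end{document}
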